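\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\let \le \leqslant
\let \ge \geqslant

\numberwithin{equation}{section}

\newcommand{\UH}{\mathbb{H}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\title{A short proof of the cone estimate for quasislits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Loewner curve whose driving function has Lip-$\frac12$ seminorm at most $\sigma<4$ stays in a cone around the imaginary axis. Schoug, Shekhar and Viklund gave explicit bounds for this cone. We give a short proof of their theorem, in which the whole range $\sigma<4$ is handled by checking the sign of one derivative. The proof also yields $|\re\gamma(t)|/\im\gamma(t)\le 2/(4-\sigma)$, in place of a bound exponential in $1/(4-\sigma)$. This is the correct order of growth as $\sigma\to4$.
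\end{abstract}

\section{Introduction}
The Loewner equation encodes a slit in the upper half-plane $\UH$ by a real function, its driving function. A constant driving function produces a vertical segment. This note is about how far the slit can lean away from the vertical when the Lip-$\frac12$ seminorm of the driving function is prescribed.

\subsection{The Loewner equation and quasislits}
Given a continuous $\lambda:[0,1]\to\mathbb{R}$ with $\lambda_0=0$, let $g_t$ solve
\begin{equation}\label{eq:LDE}
\partial_t g_t(z)=\frac{2}{g_t(z)-\lambda_t},\qquad g_0(z)=z\in\UH .
\end{equation}
Then $g_t$ maps a subdomain of $\UH$ conformally onto $\UH$, and we write $f_t=g_t^{-1}$. Let $\Lambda_\sigma$ be the set of those $\lambda$ for which $|\lambda_t-\lambda_s|\le\sigma|t-s|^{1/2}$ for all $s,t$. If $\lambda\in\Lambda_\sigma$ and $\sigma<4$, then
\begin{equation}\label{eq:gamma}
\gamma(t)=\lim_{y\downarrow0}f_t(\lambda_t+iy)
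\end{equation}
exists and traces a quasislit. That is, some quasiconformal self-map of $\UH$ fixing $\infty$ takes a vertical segment based at $0$ to $\gamma$. This was proved by Marshall and Rohde \cite{MR05} for small $\sigma$ and by Lind \cite{Li05} for all $\sigma<4$. Rohde, Tran and Zinsmeister \cite{RTZ18} later gave an elementary proof, based on the reverse Loewner flow, that $\gamma$ is a simple curve. We need these results only to know that the limit \eqref{eq:gamma} exists.

\subsection{Results}
For $0<\sigma<4$ and $t\in(0,1]$, put
\[
\CC_{t,\sigma}=\sup_{\lambda\in\Lambda_\sigma}\frac{|\re\gamma(t)|}{\im\gamma(t)} .
\]
By scaling, this does not depend on $t$. Define $p=p(\sigma)>\sigma/(4-\sigma)$ and $L_\sigma$ by
\begin{equation}\label{eq:L}
e^{p}=\frac{\sqrt{16-\sigma^2}}{\sqrt{16p^2-\sigma^2(p+1)^2}},\qquad
L_\sigma=\frac{\sigma}{\sqrt{16-\sigma^2}}\,(1+p)e^{p}.
\end{equation}
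The following is the main theorem of Schoug, Shekhar and Viklund \cite[Theorem~1.1]{SSV}.

\begin{thm}\label{main}
For every $t\in(0,1]$:
\begin{enumerate}[(i)]
\item $\CC_{t,\sigma}\le L_\sigma$ when $0<\sigma<4$;
\item $\CC_{t,\sigma}\le \pi\sigma/\sqrt{64-\pi^2\sigma^2}$ when $0<\sigma<8/\pi$.
\end{enumerate}
\end{thm}

Most of the work in \cite{SSV} goes into $(i)$. The proof there uses a nonlinear Gr\"onwall inequality, a comparison equation solved by means of the Lambert function, two more comparison equations to control a time change, and an optimization over a free parameter. We replace all of this by a single barrier, Lemma~\ref{barrier}, which gives a stronger statement. Let
\[
N_\sigma=\begin{cases}\sigma/2, & 0<\sigma\le2,\\ 2/(4-\sigma), & 2\le\sigma<4.\end{cases}
\]

\begin{thm}\label{new}
For $0<\sigma<4$ and $t\in(0,1]$ we have $\CC_{t,\sigma}\le N_\sigma<L_\sigma$.
\end{thm}

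Section~\ref{small} contains the proof of Theorem~\ref{main}$(ii)$. The idea there is that of \cite{SSV}, and we only shorten the computation. Theorem~\ref{new}, and with it Theorem~\ref{main}$(i)$, is proved in Section~\ref{full}.

As $\sigma\to4$, the constant $L_\sigma$ grows faster than $e^{\sigma/(4-\sigma)}$. In Section~\ref{remarks}, which is not needed for the theorems, we show by an example that $N_\sigma$ is asymptotically within a factor $\pi/2$ of the best possible constant.

\section{Preliminaries}\label{prel}
As in \cite{RTZ18,SSV}, we follow the point $iy$ under the reverse flow. Fix $\lambda\in\Lambda_\sigma$, $t\in(0,1]$ and $y>0$. For $s\in[0,t]$, set
\[
\beta_s=\lambda_t-\lambda_{t-s},\qquad h_s=g_{t-s}\bigl(f_t(\lambda_t+iy)\bigr)-\lambda_{t-s}\in\UH .
\]
Then $h_t=f_t(\lambda_t+iy)$, and by \eqref{eq:LDE},
\begin{equation}\label{eq:flow}
h_s=iy+\beta_s-\int_0^s\frac{2\,dr}{h_r},\qquad \beta_0=0,\qquad |\beta_s-\beta_r|\le\sigma|s-r|^{1/2}.
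\end{equation}
The estimates below hold for every continuous $\UH$-valued solution of \eqref{eq:flow}, with any $y>0$ and any such real function $\beta$. Write
\[
h=X+iY,\qquad W=X/Y,\qquad A=\beta-X .
\]
The function $X$ need not be differentiable, but $A$ and $Y$ are $C^1$, with $A_0=0$, $Y_0=y$ and
\begin{equation}\label{eq:AY}
\dot A=\frac{2X}{X^2+Y^2},\qquad \dot Y=\frac{2Y}{X^2+Y^2}.
\end{equation}
In particular,
\begin{equation}\label{eq:Y2}
\frac{d}{ds}Y^2=\frac{4}{1+W^2}.
\end{equation}

It is enough to bound $W$. Indeed, if $|W|\le M$ on $[0,t]$ for all $y$ and $\lambda$, then $|X_t|\le MY_t$, and $Y_t^2\ge4t/(1+M^2)$ by \eqref{eq:Y2}. Letting $y\downarrow0$ gives $\im\gamma(t)>0$ and $\CC_{t,\sigma}\le M$.

\section{The range $\sigma<\frac{8}{\pi}$}\label{small}
By Section~\ref{prel}, the next proposition implies Theorem~\ref{main}$(ii)$.

\begin{prop}\label{smallbound}
If $0<\sigma<8/\pi$, then every solution of \eqref{eq:flow} satisfies
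\[
|W_s|\le\frac{\pi\sigma}{\sqrt{64-\pi^2\sigma^2}},\qquad s\in[0,t].
\]
\end{prop}

\begin{proof}
Let $M=\max_{[0,t]}|W|$. For $0\le\eta\le Y_t$, let $\tau(\eta)$ be the first time at which $Y\ge\eta$, so that $\tau(\eta)=0$ for $\eta\le y$. By \eqref{eq:AY} we have $\frac{d}{ds}(AY)=(X+A)\dot Y=\beta\dot Y$. Since $A_0=\beta_0=0$, it follows that
\[
X_sY_s=\beta_sY_s-\int_0^s\beta_r\dot Y_r\,dr=\int_0^{Y_s}\bigl(\beta_s-\beta_{\tau(\eta)}\bigr)\,d\eta .
\]
For $\eta\le Y_s$, \eqref{eq:Y2} gives $0\le s-\tau(\eta)\le\frac14(1+M^2)(Y_s^2-\eta^2)$. Hence
\[
|X_s|Y_s\le\frac\sigma2\sqrt{1+M^2}\int_0^{Y_s}\sqrt{Y_s^2-\eta^2}\,d\eta=\frac{\pi\sigma}{8}\sqrt{1+M^2}\;Y_s^2 .
\]
Thus $M\le\frac{\pi\sigma}{8}\sqrt{1+M^2}$, and solving for $M$ gives the claim.
\end{proof}

\begin{rmk}
The formula for $XY$ and the inequality for $M$ come from \cite[Section~3]{SSV}. Integrating over heights from $0$ rather than from $y$ removes the boundary term and the arcsine estimate that appear there.
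\end{rmk}

\section{The range $\sigma<4$}\label{full}
We will deduce Theorem~\ref{new} from the following bound.

\begin{prop}\label{fullbound}
If $0<\sigma<4$, then every solution of \eqref{eq:flow} satisfies $|W_s|\le N_\sigma$ for $s\in[0,t]$.
\end{prop}

Put $k=\sigma/4<1$. For $s>0$ we use the scale-invariant quantities
\[
u=\frac{X}{2\sqrt s},\qquad v=\frac{Y}{2\sqrt s},\qquad a=\frac{A}{2\sqrt s},\qquad \rho=u^2+v^2 .
\]
This kind of rescaling is standard, see \cite{KNK04,LMR10,ZZ18}. The inequality $\beta_s\le\sigma\sqrt s$ and the equations \eqref{eq:AY} become
\begin{equation}\label{eq:scaled}
u+a\le2k,\qquad 2s\rho\,\dot a=u-a\rho,\qquad 2s\rho\,\dot v=v-v\rho .
\end{equation}
Finally, let
\[
b=\min(a,k),\qquad c=2k-b,
\]
so that $u\le c$. The lemma gives a lower bound on $v$ to go with this upper bound on $u$.

\begin{lem}\label{barrier}
If $X>0$ on $(0,T]$, then $b>0$ and $v>1-bc$ on $(0,T]$.
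\end{lem}

\begin{proof}
By \eqref{eq:AY}, $A>0$ on $(0,T]$. So on this interval $0<b<1$ and $0<u\le c$.

Let $G=v+bc$. The product $bc=k^2-\max(k-a,0)^2$ is a $C^1$ function of $a$, with derivative $c-b$. Also $(c-b)a=(c-b)b$, because either $a=b$ or $c=b$. Therefore \eqref{eq:scaled} gives
\[
2s\rho\,\dot G=v-v\rho+(c-b)(u-b\rho)=v+(c-b)u-(G-b^2)\rho .
\]
Since $y>0$, we have $G\to\infty$ as $s\downarrow0$. If the lemma fails, there is thus a first time at which $G=1$, and at that time $\dot G\le0$. But there $1-bc=v$, and using $\rho\le cu+v^2$ and then $1-bu\ge1-bc$ we find
\begin{align*}
2s\rho\,\dot G&\ge v+(c-b)u-(1-b^2)(cu+v^2)\\
&=v-bu(1-bc)-(1-b^2)v^2\\
&=v(1-bu)-(1-b^2)v^2\;\ge\; b^2v^2\;>\;0 .
\end{align*}
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fullbound}]
Consider a time $T$ with $X_T\ne0$. Replacing $(h,\beta)$ by $(-\bar h,-\beta)$ if necessary, assume that $X_T>0$. Let $s_0\ge0$ be the last zero of $X$ before $T$. Then $s\mapsto h_{s_0+s}$ solves \eqref{eq:flow} with $Y_{s_0}$ in place of $y$ and $\beta_{s_0+s}-\beta_{s_0}$ in place of $\beta_s$. We may therefore assume that $s_0=0$, and Lemma~\ref{barrier} gives, at time $T$,
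\[
\frac1{W}=\frac vu>\frac{1-bc}{c}=c+\frac1c-2k,\qquad 0<c<2k .
\]
The lower bound is always at least $2-2k=(4-\sigma)/2$. If $\sigma\le2$, it is at least $1/(2k)=2/\sigma$, because $2k\le 1$ and $c+1/c$ decreases on $(0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{new}]
Proposition~\ref{fullbound} and Section~\ref{prel} show that $\CC_{t,\sigma}\le N_\sigma$. By \eqref{eq:L}, $L_\sigma>\frac\sigma4(1+p)e^p$. Since $1+p>4/(4-\sigma)$, we get $L_\sigma>\sigma/(4-\sigma)$, which settles the case $\sigma\ge2$. Next, replacing $(p+1)^2$ by $p^2$ in the equation for $p$ shows that $e^p>1/p$. Hence $(1+p)e^p>2$ and $L_\sigma>\sigma/2$, which settles the case $\sigma\le2$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Further remarks}\label{remarks}
We first explain where the barrier comes from. For $\beta_s=\sigma\sqrt s$ and a point on the real line, \eqref{eq:scaled} reduces to
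\[
2s\,\dot a=\frac{1-a(2k-a)}{2k-a}.
\]
The numerator has no real zero exactly when $\sigma<4$. This is how the constant $4$ arises in \cite{KNK04,Li05}. Zhang and Zinsmeister \cite[Section~2]{ZZ18} minimize the same quotient in their study of real solutions, and the function $2/N_\sigma$ appears there as a lower bound for their speed. The new observation in Lemma~\ref{barrier} is that the numerator, held constant beyond its minimum at $a=k$, is a lower bound for the rescaled height of a non-real solution.

The same choice of $\beta$ shows that Theorem~\ref{new} has the right order of growth. We use the explicit integration due to Kager, Nienhuis and Kadanoff \cite{KNK04}.

\begin{prop}\label{lower}
For $0<\sigma<4$ and $t\in(0,1]$,
\[
\CC_{t,\sigma}\ge\frac2\pi\cdot\frac{\sigma^2}{16-\sigma^2}.
\]
Consequently, $4/\pi-o(1)\le(4-\sigma)\,\CC_{t,\sigma}\le2$ as $\sigma\to4$.
\end{prop}

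\begin{proof}
Let $h$ solve \eqref{eq:flow} on $[0,\infty)$ with $y=1$ and $\beta_s=\sigma\sqrt s$. For $T>0$, the driving function $\lambda_r=\sigma\sqrt T-\sigma\sqrt{\max(T-r,0)}$ has seminorm $\sigma$ and is constant after time $T$. Its curve therefore satisfies $\gamma(T+\frac14)=f_T(\lambda_T+i)=h_T$. By scaling, $\CC_{t,\sigma}\ge W_T$ for every $T>0$.

Let $\delta=\sqrt{1-k^2}$, $\zeta=k+i\delta$ and $z=u+iv=h/(2\sqrt s)$. Then
\[
2s\,\dot z=-\frac{(z-\zeta)(z-\bar\zeta)}{z}.
\]
As $s\downarrow0$ we have $z\sim i/(2\sqrt s)$ and $u\to2k$. By uniqueness, $z$ never reaches the stationary point $\zeta$. Integrating, with principal logarithms, we see that for as long as $u\ge k$,
\begin{equation}\label{eq:integral}
\Bigl(1-\frac{ik}{\delta}\Bigr)\log(z-\zeta)+\Bigl(1+\frac{ik}{\delta}\Bigr)\log(z-\bar\zeta)=i\pi-\log(4s).
\end{equation}
The imaginary part of this identity is
\begin{equation}\label{eq:imag}
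\arg(z-\zeta)+\arg(z-\bar\zeta)+\frac k\delta\log\frac{|z-\bar\zeta|}{|z-\zeta|}=\pi .
\end{equation}
Both arguments lie in $[-\frac\pi2,\frac\pi2]$ and $|z-\bar\zeta|\ge\delta$, so \eqref{eq:imag} keeps $|z-\zeta|$ bounded away from $0$. The real part of \eqref{eq:integral} then bounds $s$ from above. Hence there is a first time $T$ at which $u=k$.

At that time $v<\delta$, since for $v>\delta$ the left side of \eqref{eq:imag} would exceed $\pi$. So the two arguments cancel, and
\[
v=\delta\tanh\frac{\pi\delta}{2k}\le\frac{\pi\delta^2}{2k}.
\]
It follows that $W_T=k/v\ge2k^2/(\pi(1-k^2))$, as claimed.
\end{proof}

\begin{rmk}
The argument of \cite[Section~5.1]{SSV} turns a uniform bound $|W|\le M$ into H\"older continuity of $\gamma$ on $[\varepsilon,1]$, $\varepsilon>0$, with any exponent below $1/(1+M^2)$. By Proposition~\ref{fullbound} one may take $M=N_\sigma$ there. The resulting exponent is of order $(4-\sigma)^2$ as $\sigma\to4$.
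\end{rmk}

\begin{thebibliography}{9}

\bibitem{KNK04}
W.~Kager, B.~Nienhuis and L.~P.~Kadanoff,
Exact solutions for Loewner evolutions,
\emph{J. Stat. Phys.} 115 (2004), 805--822.

\bibitem{Li05}
J.~R.~Lind,
A sharp condition for the Loewner equation to generate slits,
\emph{Ann. Acad. Sci. Fenn. Math.} 30 (2005), 143--158.

\bibitem{LMR10}
J.~Lind, D.~E.~Marshall and S.~Rohde,
Collisions and spirals of Loewner traces,
\emph{Duke Math. J.} 154 (2010), 527--573.

\bibitem{MR05}
D.~E.~Marshall and S.~Rohde,
The Loewner differential equation and slit mappings,
\emph{J. Amer. Math. Soc.} 18 (2005), 763--778.

\bibitem{RTZ18}
S.~Rohde, H.~Tran and M.~Zinsmeister,
The Loewner equation and Lipschitz graphs,
\emph{Rev. Mat. Iberoam.} 34 (2018), 937--948.

\bibitem{SSV}
L.~Schoug, A.~Shekhar and F.~Viklund,
Remarks on the regularity of quasislits,
\emph{Ann. Fenn. Math.} 46 (2021), 355--370.
Statements and numbering are quoted from arXiv:1910.03303.

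\bibitem{ZZ18}
H.~Zhang and M.~Zinsmeister,
Local analysis of Loewner equation,
arXiv:1804.03410 (2018).

\end{thebibliography}

\end{document}
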